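\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathcal P}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary proof of the $n/\sqrt3$ law for real zeros\\ of random orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that a Gaussian linear combination of the first $n+1$ orthonormal polynomials for a weight $e^{-2Q}$ has $n/\sqrt3+o(n)$ real zeros on average. Lubinsky, Pritsker and Xie obtained this for even $Q$ of regular growth, using universality limits and weighted potential theory. We use neither, nor any asymptotics of orthogonal polynomials. Kac's integrand, multiplied by $\sqrt3$, is the frequency of a Sturm equation that has a solution with exactly $n+1$ zeros, and integration by parts shows that this frequency varies slowly. The argument works for every convex $C^1$ function $Q$ tending to infinity, and gives an error term that is uniform in $Q$.
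\end{abstract}

\section{Introduction}

The problem of counting the real zeros of $\sum_{k=0}^n\xi_kx^k$, with independent and identically distributed coefficients, goes back to Bloch and P\'olya \cite{BP} and to Littlewood and Offord \cite{LO}. Kac \cite{Ka} showed that for centered Gaussian coefficients the mean number is asymptotic to $(2/\pi)\log n$. Erd\H{o}s and Offord \cite{EO} reached the same answer for random signs, and Ibragimov and Maslova \cite{IM} for centered laws attracted to the normal law.

Kac's method is not tied to monomials. We need his formula in the geometric form given by Edelman and Kostlan \cite[Theorem 3.1]{EK}. Here and below, $N_n(\Delta)$ is the number of zeros in $\Delta$ of the random polynomial under consideration.

\begin{proposition}\label{kac}
Let $g_0,\dots,g_n$ be a basis of the real polynomials of degree at most $n$, and let $\xi_0,\dots,\xi_n$ be i.i.d.\ centered real Gaussian variables of positive variance. Let $\gamma(x)$ be the unit vector in the direction of $(g_0(x),\dots,g_n(x))$. Then for every interval $\Delta\subset\R$, the zeros of $\sum\xi_kg_k$ satisfy
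\[
\E[N_n(\Delta)]=\frac1\pi\int_\Delta\rho(x)\,dx,\qquad\text{where }\rho(x)=|\gamma'(x)|.
\]
\end{proposition}

Apart from first facts about orthogonal polynomials, such as the reality and simplicity of their zeros \cite[Theorem 3.3.1]{Sz}, this is the only result that our proofs quote.

\section{Random orthogonal polynomials}

Let $p_0,p_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, for a weight $W^2=e^{-2Q}$ on $\R$. With $\xi_k$ as in Proposition \ref{kac}, we consider
\begin{equation}\label{Pn}
P_n(x)=\sum_{k=0}^n\xi_kp_k(x).
\end{equation}

In an orthogonal basis, a positive proportion of the zeros is real. Das \cite{Da} found the asymptotic $n/\sqrt3$ for the Legendre basis, and Wilkins \cite{Wi} sharpened the remainder. Lubinsky, Pritsker and Xie \cite{LPX1} treated a wide class of compactly supported measures, and Pritsker and Xie \cite{PX} treated Freud weights.

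The work closest to ours is \cite{LPX2}. It concerns the class $\mathcal F(C^2)$ of \cite{LL1}, in which $Q$ is convex, is continuously differentiable, tends to infinity, and obeys further conditions on $Q''$ and on $T(t)=tQ'(t)/Q(t)$. The main result, \cite[Theorem 2.2]{LPX2}, is that $\E[N_n(\R)]/n\to1/\sqrt3$ when $W\in\mathcal F(C^2)$, $Q$ is even, and $T$ has a limit in $(1,\infty]$ at infinity. The proof evaluates $\rho$ in the bulk through the universality limits of Levin and Lubinsky \cite{LL2}, and then finds the limit of the equilibrium densities. Zeros outside the bulk are controlled by weighted potential theory, together with Nikolskii inequalities and asymptotics of leading coefficients from \cite{LL1}. The later extension to non-Gaussian coefficients \cite{DLNNP} takes this Gaussian theorem as an input.

We keep only the first three conditions on $Q$.

\begin{definition}
The weight $W=e^{-Q}$ is admissible if $Q:\R\to\R$ is convex and continuously differentiable, and $Q(t)\to\infty$ as $|t|\to\infty$.
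\end{definition}

Every weight in $\mathcal F(C^2)$ is admissible, so our main result contains \cite[Theorem 2.2]{LPX2} in full, including the case $T\to\infty$.

\begin{theorem}\label{global}
For every admissible weight, the polynomials \eqref{Pn} satisfy
\[
\lim_{n\to\infty}\frac1n\,\E[N_n(\R)]=\frac1{\sqrt3}.
\]
\end{theorem}

It follows from a comparison that holds on every interval. Let $Z_n(\Delta)$ be the number of zeros of $p_{n+1}$ in $\Delta$.

\begin{theorem}\label{local}
There is an absolute constant $C$ such that for every admissible weight, every $n\ge2$ and every interval $\Delta\subset\R$, bounded or not,
\[
\Big|\E[N_n(\Delta)]-\frac{Z_n(\Delta)}{\sqrt3}\Big|\le Cn^{25/26}\log n.
\]
\end{theorem}

Thus a limit law for the contracted zeros of $p_{n+1}$, when there is one, yields a local result of the kind in \cite[Theorem 2.3]{LPX2}. The global count needs no such law, since $Z_n(\R)=n+1$.

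The proof rests on the equation $\ddot u+3\rho^2u=0$, which is satisfied by $u=p_{n+1}/(\sum_{k\le n}p_k^2)^{1/2}$. Where $\rho$ varies slowly, $u$ has about $\sqrt3\rho/\pi$ zeros per unit length, while $P_n$ has $\rho/\pi$ on average. So we never have to evaluate $\rho$. We only have to bound the variation of $\log\rho$, and for this there is the exact formula \eqref{logder}.

Several ingredients are known. The equation for $u$ is a reformulation of the Schwarzian formula for $\rho$ found by Antezana, Marzo and Olsen \cite[Theorem 1.5]{AMO}, who also expand in a basis of reproducing kernels. Lemma \ref{prufer} is the modified Pr\"ufer transformation, which originates in \cite{Pr}. Pastur and Shcherbina \cite{PS} used integration by parts, in place of asymptotics, to control the derivative of the eigenvalue density in matrix models, and \eqref{logder} is an analogue of their identity for $\rho$. The identities in the proof of Lemma \ref{zeros} are versions of Freud's equations and of the ladder and electrostatic relations at the zeros; see \cite{Is} and \cite{LL1}. We prove all of these below in the form needed. As far as we know, the use of \eqref{logder} with the Sturm equation to count zeros is new, as is Theorem \ref{local}.

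We have not optimized the exponent $25/26$. It would be interesting to know the true order of the error.

\section{Proofs}

Fix $n\ge2$ and put $m=n+1$. Let $\PP$ be the space of real polynomials of degree at most $n$, and let $\ip fg=\int fg\,W^2\,dt$, with norm $\|\cdot\|$. The variable of a polynomial is $t$, and a prime means $d/dt$. The letter $x$ is a real parameter, and a dot means $d/dx$. All implied constants are absolute.

Since $Q$ grows at least linearly and $Q'$ has constant sign near each of $\pm\infty$, integration by parts gives $2\int Q'gW^2=\int g'W^2$ for every polynomial $g$, with absolute convergence. In particular, for a polynomial $p$ with $\|p\|=1$,
\begin{equation}\label{ibp}
\ip{Q'p}{p}=\ip{p'}{p},\qquad \ip{(t-x)Q'p}{p}=\tfrac12+\ip{(t-x)p'}{p}.
\end{equation}

Let $K(x,t)=\sum_{k=0}^np_k(x)p_k(t)$, $\kappa=\sqrt{K(x,x)}$ and $e_0=K(x,\cdot)/\kappa$. Then $e_0$ is a unit vector of $\PP$ that depends analytically on $x$, and $\rho=\|\dot e_0\|$. The reproducing property and its derivative read
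\begin{equation}\label{repr}
p(x)=\kappa\ip p{e_0},\qquad p'(x)=\dot\kappa\ip p{e_0}+\kappa\ip p{\dot e_0},\qquad p\in\PP.
\end{equation}
The choice $p=t-x$ shows that $\rho>0$. Hence $e_1=\dot e_0/\rho$ is a unit vector orthogonal to $e_0$.

Let $x_1<\dots<x_m$ be the zeros of $p_m$. Put $\ell_j=c_jp_m/(t-x_j)$, where $c_j>0$ is chosen so that $\|\ell_j\|=1$. As $p_m\perp\PP$, the polynomial $\ell_j$ is orthogonal to each $p\in\PP$ that vanishes at $x_j$. So $\ell_1,\dots,\ell_m$ is an orthonormal basis of $\PP$. From $(t-x_j)\ell_j=c_jp_m$ we get
\begin{equation}\label{eigen}
\ip{t\ell_j}{p}=x_j\ip{\ell_j}{p},\qquad p\in\PP,
\end{equation}
and also $c_j=\ip{\ell_j}{tp_m}$. Since $tp_m\perp p_k$ for $k<n$, Parseval's identity gives
\[
b:=\Big(\sum_jc_j^2\Big)^{1/2}=|\ip{tp_m}{p_n}|.
\]
We write $j(x)$ for the index of a zero nearest to $x$.

\begin{lemma}\label{sturm}
The function $u(x)=p_m(x)/\kappa(x)$ satisfies $\ddot u+3\rho^2u=0$ on $\R$. If $p_m(x)\ne0$, then
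\begin{equation}\label{dist}
\rho(x)\le\max_i\Big|\frac1{x-x_i}-y\Big|\quad\text{for all }y\in\R,\qquad\text{so}\quad\rho(x)\le\frac1{|x-x_{j(x)}|},
\end{equation}
and
\begin{equation}\label{mean}
|\ip{(t-x)e_k}{e_k}|\le\frac b{c_{j(x)}\,\rho(x)},\qquad k=0,1.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume throughout that $p_m(x)\neq0$. Put $y_i=1/(x-x_i)$ and $\bar y=\dot u/u$. Since $K(x,\cdot)=\sum\ell_i(x)\ell_i$, we have
\[
e_0=\sum_iuc_iy_i\,\ell_i,\qquad \dot e_0=\sum_i(\bar y-y_i)\,uc_iy_i\,\ell_i.
\]
The numbers $\nu_i=(uc_iy_i)^2$ add up to $1$, and $\dot\nu_i=2(\bar y-y_i)\nu_i$. Therefore
\[
\bar y=\sum\nu_iy_i,\qquad\rho^2=\sum\nu_i(y_i-\bar y)^2.
\]
Thus $\rho^2$ is the variance of the $y_i$ with respect to the probabilities $\nu_i$, which gives \eqref{dist}. Moreover,
\[
\frac{\ddot u}u=\bar y^2+\frac{d\bar y}{dx}=\bar y^2+2\sum\nu_i(\bar y-y_i)y_i-\sum\nu_iy_i^2=-3\rho^2.
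\]

Next let $h=\sum c_i\ell_i$, so that $\|h\|=b$. For fixed $p\in\PP$, \eqref{eigen} and differentiation in $x$ give
\[
\ip{(x-t)e_0}p=u\ip hp,\qquad\ip{e_0}p+\rho\ip{(x-t)e_1}p=\dot u\ip hp.
\]
Take $p=e_0$ in the first identity and $p=e_1$ in the second. The left side of \eqref{mean} is then at most $b|u|$ for $k=0$, and at most $b|\bar yu|/\rho$ for $k=1$. For $j=j(x)$, both $\rho$ and $|\bar y|$ are at most $|y_j|$, and $|uy_j|\le1/c_j$ because $\nu_j\le1$. This proves \eqref{mean}.
\end{proof}

\begin{lemma}\label{prufer}
For every compact interval $\Delta$ and every $\lambda>0$,
\[
\Big|\sqrt3\int_\Delta\rho\,dx-\pi Z_n(\Delta)\Big|\le\pi+\sqrt3\,\lambda|\Delta|+\frac12\int_{\Delta\cap\{\rho>\lambda\}}\frac{|\dot\rho|}\rho\,dx.
\]
\end{lemma}

\begin{proof}
Let $F=\sqrt3\max(\rho,\lambda)$, a continuous and piecewise smooth function. The zeros of $u$ are simple, so we can write $Fu=R\sin\phi$ and $\dot u=R\cos\phi$ with $R>0$ and $\phi$ continuous. By Lemma \ref{sturm},
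\[
\dot\phi=F\cos^2\phi+\frac{3\rho^2}F\sin^2\phi+\frac{\dot F}{2F}\sin2\phi.
\]
Both $F$ and $3\rho^2/F$ are within $\sqrt3\lambda$ of $\sqrt3\rho$. Hence $|\dot\phi-\sqrt3\rho|\le\sqrt3\lambda+|\dot F|/(2F)$. The angle $\phi$ is a multiple of $\pi$ exactly at the zeros of $p_m$, and there $\dot\phi=F>0$. So its increment over $\Delta$ is within $\pi$ of $\pi Z_n(\Delta)$, and it remains to integrate.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{slow}
For all real $x$,
\begin{equation}\label{logder}
\frac{\dot\rho}\rho=\ip{Q'e_1}{e_1}-\ip{Q'e_0}{e_0}.
\end{equation}
If $\eta>0$ and $p_m(x)\ne0$, then with $\omega(x)=Q'(x+\eta)-Q'(x-\eta)$,
\begin{equation}\label{slowbound}
\frac{|\dot\rho(x)|}{\rho(x)}\le2\omega(x)+\frac2\eta\Big(1+\frac{b\,|Q'(x)|}{c_{j(x)}\,\rho(x)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\dot\kappa/\kappa$. Since $p'(x)=\kappa\ip{p'}{e_0}$, the second identity in \eqref{repr} says that
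\[
\ip{p'}{e_0}=\mu\ip p{e_0}+\ip p{\dot e_0},\qquad p\in\PP.
\]
Taking $p=e_0$ gives $\mu=\ip{e_0'}{e_0}$. Differentiating in $x$ with $p$ fixed, and then taking $p=\dot e_0=\rho e_1$, gives $\rho^2\ip{e_1'}{e_1}=\mu\rho^2+\rho\dot\rho$. Now \eqref{logder} follows from \eqref{ibp}.

Let $k\in\{0,1\}$. By \eqref{repr}, $e_1(x)=0$, and $e_k$ is orthogonal to every $p\in\PP$ that vanishes at $x$ to order at least $k+1$. One such polynomial is $(t-x)e_k'-ke_k$. Hence \eqref{ibp} yields
\[
\ip{(t-x)Q'e_k}{e_k}=k+\tfrac12.
\]
Because $Q'$ is non-decreasing, for all $t$ we have
\[
|Q'(t)-Q'(x)|\le\omega(x)+\frac{(t-x)(Q'(t)-Q'(x))}\eta.
\]
Integrating against the probability density $e_k^2W^2$, we obtain
\[
|\ip{Q'e_k}{e_k}-Q'(x)|\le\omega(x)+\frac{k+\frac12-Q'(x)\ip{(t-x)e_k}{e_k}}\eta.
\]
Add these bounds for $k=0,1$, and apply \eqref{logder} and \eqref{mean}.
\end{proof}

We now fix a scale. Theorem \ref{local} is unaffected by an affine change of variable, or by adding a constant to $Q$. So we may assume that $Q(0)=\min Q=0$, and then $0\le Q(t)\le tQ'(t)$. The continuous function $r\min\{Q'(r),-Q'(-r)\}$ vanishes at $r=0$ and tends to infinity with $r$, so it takes the value $m$. After a dilation, and a reflection if necessary, we may therefore also assume that
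\begin{equation}\label{scale}
Q'(1)=m,\qquad Q'(-1)\le-m.
\end{equation}

\begin{lemma}\label{zeros}
With this normalization, the following statements hold.
\begin{enumerate}
\item[(a)] We have $b\le3$, $|x_j|\le9$ for all $j$, and $\int|Q'(t)|K(t,t)W^2(t)\,dt\le5m^2$.
\item[(b)] We have $\sum_jQ(x_j)\le m^2/2$.
\item[(c)] An interval of length $\delta$ contains at most $1+5m\sqrt\delta$ of the $x_j$.
\item[(d)] If $|Q'|\le L$ on an interval $I$, then the sum of $1/c_j$ over all $j$ with $[x_j-\delta,x_j+\delta]\subset I$ is at most $\sqrt m\,(2L+30m/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{ibp}, $\ip{Q'p_k}{p_k}=0$ and $\ip{tQ'p_k}{p_k}=k+\frac12$. By \eqref{scale},
\[
|t|\le1+tQ'(t)/m,\qquad|Q'(t)|\le2m+2tQ'(t)-Q'(t).
\]
Consequently
\begin{equation}\label{moments}
\ip{|t|p_k}{p_k}\le3,\qquad\ip{|Q'|p_k}{p_k}\le5m,\qquad0\le k\le m.
\end{equation}
Summing the second bound over $k\le n$ gives the last claim. The first bound and the Cauchy--Schwarz inequality give $|\ip{tp_i}{p_k}|\le3$ for $i,k\le m$, so $b\le3$. By \eqref{eigen}, the $x_j$ are the eigenvalues of the tridiagonal matrix $(\ip{tp_i}{p_k})_{i,k\le n}$. Hence $|x_j|\le9$.

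(b) The probability density $\ell_j^2W^2$ has mean $x_j$, and $\sum\ell_j^2=K(t,t)$. By Jensen's inequality,
\[
\sum_jQ(x_j)\le\sum_j\ip{Q\ell_j}{\ell_j}\le\sum_{k=0}^n\ip{tQ'p_k}{p_k}=\frac{m^2}2.
\]

(c) Let $s_j=\ell_j'(x_j)/\ell_j(x_j)=\sum_{i\ne j}(x_j-x_i)^{-1}$. The polynomial $\ell_j'-s_j\ell_j$ vanishes at $x_j$, so $s_j=\ip{\ell_j'}{\ell_j}=\ip{Q'\ell_j}{\ell_j}$. By (a), for every $k$,
\[
\sum_{i\le k<j}\frac1{x_j-x_i}=\sum_{j>k}s_j\le\sum_j\ip{|Q'|\ell_j}{\ell_j}\le5m^2.
\]
If an interval of length $\delta$ contains the $2r$ zeros $x_{k-r+1},\dots,x_{k+r}$, then the left side is at least $r^2/\delta$. Thus $2r\le5m\sqrt\delta$.

(d) Since $p_m'=\sum\ell_i/c_i$ and $p_m\perp\ell_j'$, integration by parts gives
\[
1/c_j=\ip{p_m'}{\ell_j}=2\ip{Q'p_m}{\ell_j}.
\]
Let $\beta_j=\int_IQ'p_m\ell_jW^2\,dt$. Bessel's inequality gives $\sum\beta_j^2\le L^2$. For the indices in question, $|\ell_j|\le c_j|p_m|/\delta$ outside $I$, so \eqref{moments} yields $1/c_j\le2|\beta_j|+10mc_j/\delta$. Sum over these indices, using the Cauchy--Schwarz inequality and $\sum c_j^2\le9$.
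\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Both zero counts are at most $m$, so we may assume that $m$ exceeds a large absolute constant. Put $\eps=m^{-1/26}$, and define the intervals
\[
I_0=\{t\in[-9,9]:Q(t)\le m/\eps\},\qquad I_k=\{t:[t-k\eps^2,t+k\eps^2]\subset I_0\},\quad1\le k\le4.
\]
By Lemma \ref{zeros}(a)--(c), only $O(\eps m)$ of the $x_j$ lie outside $I_4$. Since $Q$ is convex and $0\le Q\le m/\eps$ on $I_0$, we have $|Q'|\le L:=m/\eps^3$ on $I_1$. Lemma \ref{zeros}(d), with $\delta=\eps^2$, then gives
\[
\sum_{x_j\in I_2}\frac1{c_j}\le32L\sqrt m.
\]

We first count zeros in $I_3$. Take $\lambda=\eps m$ and $\eta=\eps^4$, and let $S=\{x\in I_3:\rho(x)>\lambda\}$. For $x\in S$, \eqref{dist} gives $|x-x_{j(x)}|<1/\lambda\le\eps^2$, so $x_{j(x)}\in I_2$. It follows that
\[
\int_S\frac{dx}{c_{j(x)}\,\rho(x)}\le\frac2{\lambda^2}\sum_{x_j\in I_2}\frac1{c_j}\le\frac{64L\sqrt m}{\lambda^2}.
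\]
Also $\int_{I_3}\omega\,dx\le4\eta L$, because this integral is the difference of the increments of $Q$ over two subintervals of $I_1$ of length $2\eta$. Integrating \eqref{slowbound}, we find that
\[
\int_S\frac{|\dot\rho|}\rho\,dx\le8\eta L+\frac{36}\eta+\frac{384L^2\sqrt m}{\eta\lambda^2}
=8\eps m+36\eps^{-4}+384\eps^{-12}\sqrt m=O(\eps m).
\]
By Lemma \ref{prufer}, for every interval $\Delta$,
\begin{equation}\label{inside}
\frac1\pi\int_{\Delta\cap I_3}\rho\,dx=\frac{Z_n(\Delta\cap I_3)}{\sqrt3}+O(\eps m)=\frac{Z_n(\Delta)}{\sqrt3}+O(\eps m).
\end{equation}

Outside $I_3$, crude bounds suffice. Bessel's inequality gives $e_0(t)^2+e_1(t)^2\le K(t,t)$, so $|\dot\rho|/\rho\le5m^2$ on $\R$ by \eqref{logder} and Lemma \ref{zeros}(a). Hence $\rho\ge e^{-5}\rho(x)$ on $[x,x+m^{-2}]$. Since $\int_\R\rho\,dx\le\pi n$ by Proposition \ref{kac}, we conclude that $\rho\le\pi e^5m^3$ everywhere.

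Let $x\in[-10,10]\setminus I_3$. If $x_{j(x)}\in I_4$, then $\rho(x)\le\eps^{-2}$ by \eqref{dist}. Otherwise $\rho(x)\le\min\{\pi e^5m^3,|x-x_j|^{-1}\}$ for one of the $O(\eps m)$ zeros $x_j\notin I_4$, and each such minimum has integral $O(\log m)$ over $[-10,10]$. For $|x|>10$, \eqref{dist} with $y=1/x$ gives $\rho(x)\le9/(|x|(|x|-9))$, which has a bounded integral. Altogether,
\[
\int_{\R\setminus I_3}\rho\,dx=O(\eps^{-2}+\eps m\log m)=O(m^{25/26}\log m).
\]
Together with \eqref{inside} and Proposition \ref{kac}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\Delta=\R$ in Theorem \ref{local}, use $Z_n(\R)=n+1$, and divide by $n$.
\end{proof}

\end{document}
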